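\documentclass[aps,amsmath,amssymb,onecolumn]{revtex4}

\def\d{{\rm d}}
\def\av#1{\langle #1\rangle}

\begin{document}
\title{Aging and flow of glassy materials beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field free-volume theory ties the exponent $n$ of power law flow to the
Kohlrausch exponent $\beta$ by $n=\beta/(2-\beta)$. Here the long time behavior
of the theory is derived without spatial averaging, for any number of zones, any
linear elastic coupling, and barriers that vary from zone to zone. The relation
is shown to remain exact when $\beta$ is measured from creep, or from the aging
of the mean relaxation time. On infinite random lattices, this exponent is fixed
by percolation. The Kohlrausch exponent obeys only a sharp inequality, which is
an equality when the ratio of the barriers is uniform. An explicit Lyapunov
function shows that steady flow is reached from every initial state. With a
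yield stress, this holds for all barrier ratios $\kappa\ge5/4$, and can fail for
$\kappa$ slightly larger than one.
\end{abstract}

\maketitle

\section{Introduction}

A glass left at rest relaxes more and more slowly~\cite{struik}, and a glass
under shear becomes more fluid. Lema\^{\i}tre proposed a quantitative link
between these two facts~\cite{L02,Lprl}. He coupled the shear transformation
zone (STZ) equations of Falk and Langer~\cite{FL} to a dynamical free-volume. If
the barrier to compaction is $\kappa>1$ times the barrier to shear, the stress
follows a Kohlrausch-Williams-Watts (KWW) law of exponent $\beta=1-1/\kappa$,
the linear creep compliance grows as $t^\beta$, and the flow stress is
proportional to $\dot\epsilon^{\,n}$, with
\begin{equation}
n=\frac{\beta}{2-\beta}\ .
\label{mf}
\end{equation}
This prediction rests on two strong assumptions: the material is described by
spatial averages, and it has a single ratio $\kappa$. Glasses are heterogeneous,
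and a spread in $\kappa$ is not a small perturbation. The rates of two zones
with different $\kappa$ separate by a factor that diverges with age.

To my knowledge, later work has not determined what becomes of
equation~(\ref{mf}) in this situation. The equations of Ref.~\cite{L02} were
developed further for a homogeneous interface~\cite{LC}, and related models of
aging and flow have a single aging exponent~\cite{derec,joshi}. Spatially
resolved fluidity and STZ models have been studied mainly by linear stability
analysis and simulation~\cite{picard,manning}. The closest rigorous work, by
Benoit, He, Le Bris and Leli\`evre~\cite{benoit}, concerns a different fluidity
model in one dimension. Under shear, it proves convergence for small
perturbations, or for uniform initial data under a condition on the parameters.
Other relations between transient and flow exponents have been proposed for
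creep near yielding~\cite{popovic} and for cyclic loading~\cite{ren}; they
describe other mechanisms and rely on scaling assumptions.

In this article I remove both assumptions. Each zone obeys Lema\^{\i}tre's
equations with its own parameters, and zones interact elastically, as in lattice
models of plasticity~\cite{nicolas}. Two ideas are borrowed from other fields.
One is the critical path argument of Ambegaokar, Halperin and Langer~\cite{AHL};
percolation arguments have also long been applied to non-linear
networks~\cite{RHG}. The other is the construction of a Lyapunov function for a
network from one inequality per element, known in control theory as
equilibrium-independent passivity~\cite{HAP}.

The first contribution is an exact form of equation~(\ref{mf}). It is stated in
the limit of vanishing yield stress, where~(\ref{mf}) was derived. Let $\Sigma$
be the steady flow stress, $J$ the linear creep compliance, and $\bar t$ the
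area under the normalized relaxation modulus at age $t_w$. Every finite sample
has an explicit exponent $\beta_c$ such that, at long times and low rates,
\begin{equation}
J(t)=t^{\beta_c+o(1)},\qquad
\bar t(t_w)=t_w^{1-\beta_c+o(1)},\qquad
\Sigma=\dot\epsilon^{\,n+o(1)},\qquad
n=\frac{\beta_c}{2-\beta_c}\ .
\label{main}
\end{equation}
The same laws hold for infinite random beam lattices in every dimension $d\ge2$.

The second contribution concerns the KWW law. In a finite sample, the root mean
square stress decays as $\exp[-t^{\beta_K+o(1)}]$ after a step of any amplitude.
If $\kappa$ is uniform, then $\beta_K=\beta_c$, and~(\ref{mf}) survives all
other disorder. Otherwise, the linear response of an aged sample satisfies
\begin{equation}
n\ \ge\ \frac{\beta_K}{2-\beta_K}\ ,
\label{ineq}
\end{equation}
and every pair of exponents in $(0,1)$ allowed by~(\ref{ineq}) occurs.

The third contribution is that the steady flow is reached from every initial
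state. This holds for $\kappa>1$ without a yield stress. For the complete STZ
equations it holds for $\kappa\ge5/4$, which covers the whole range $[1.25,2]$
inferred from experiments in Ref.~\cite{L02}. Some restriction is necessary:
contrary to the conclusion of that reference, even a single zone can be unstable
with $\kappa>1$.

\section{Constitutive equations}

\subsection{Preliminary settings}

The sample consists of $N$ zones, with stresses $\sigma_i$ and plastic strains
$\gamma_i$. Products of fields are taken zone by zone, and I write
$\av{x}=N^{-1}\sum_ix_i$ and $\|x\|_p=\av{|x|^p}^{1/p}$. Linear elasticity and
force balance give
\begin{equation}
\sigma=K(\epsilon\,e-\gamma),\qquad \Sigma=\av{e\,\sigma}\ .
\label{elastic}
\end{equation}
Here $\epsilon$ and $\Sigma$ are the macroscopic strain and stress, and $e_i$ is
the affine strain of zone $i$ per unit of $\epsilon$. The kernel $K$ is
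\emph{any} symmetric positive semi-definite matrix with $Ke\ne0$. This includes
zones in series or in parallel, elastic networks, and periodic Eshelby kernels.
Mean-field theory is the case $N=1$.

The range $S$ of $K$ is the space of stress fields in equilibrium. Its
orthogonal complement $S^\perp=\ker K$ consists of the strain fields which are
compatible with fixed boundaries.

\subsection{Equations of motion}

Each zone has a free-volume $\chi>0$ and an STZ bias $\Delta$. It obeys the
stress-linear equations studied in Ref.~\cite{L02}, written here without the
zone index:
\begin{align}
\dot\gamma&=f\,(\sigma-\Delta),\qquad f=E_0\,\phi(\chi),\label{gam}\\
\epsilon_0\,\dot\Delta&=\dot\gamma\,(1-\sigma\Delta/\sigma_y^2),\label{del}\\
\dot\chi&=-E_1\,\phi(\chi)^\kappa+\alpha\,\sigma\dot\gamma\ ,\label{chi}
\end{align}
with $\phi(\chi)=\exp[-1/\chi]$. I call $f$ the fluidity. As in
Ref.~\cite{L02}, the \emph{general case} is the complete system. In the
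\emph{isotropic limit}, $\Delta=\sigma_y=0$ and equation~(\ref{del}) is dropped.

\subsection{Assumptions}

All parameters, and the initial free-volume, may depend on the zone. They are
positive, and $\kappa_i>1$. The local exponents are
$$
\beta_i=1-1/\kappa_i\ \in[\beta_{\min},\beta_{\max}]\subset(0,1)\ .
$$
A zone with a small $\beta_i$ is slow at long times. In the general case,
$|\Delta_i|<\sigma_{y,i}$ initially. I call an estimate \emph{uniform} if it
depends on the sample only through $\beta_{\min}$, $\beta_{\max}$, an upper
bound on $\sigma_y$, and positive upper and lower bounds on $E_0$, $E_1$,
$\alpha$, $\chi(0)$, $\av{eKe}$ and the non-zero eigenvalues of $K$.

Since $\exp[-1/\chi]<1$, a zone which is driven too hard dilates without bound.
This break-up is outside the scope of the original theory. To exclude it, I
continue $\phi$ by its tangent line beyond an arbitrarily large fixed value of
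$\chi$. For a finite sample this device is optional: all the proofs hold with
the unmodified $\phi$ provided the steady flow has $\phi<1$ in every zone, and I
show below that it does at low strain rates.

\section{Interlude}

Three elementary results are used in all the tests studied below.

\subsection{Free-volume relaxation}

The sample is prepared at $t=0$ and rests until $t_w$. Without stress,
equation~(\ref{chi}) gives $\chi\to0$, and an integration by parts yields
$$
E_1t=\int_{\chi}^{\chi(0)}\phi(\chi')^{-\kappa}\,\d\chi'
=\frac{\chi^2}{\kappa}\,e^{\kappa/\chi}\,[1+O(\chi)]\ .
$$
Hence $\chi\simeq\kappa/\ln t$ and $\phi^\kappa\simeq\kappa/(E_1t\ln^2t)$, where
$\simeq$ means that the ratio tends to one. The factor $\ln^2t$, absent from
Ref.~\cite{L02}, does not change the exponents. Moreover
$-\dot f/f=E_1\phi^\kappa/\chi^2\simeq1/(\kappa t)$. Therefore, uniformly and
for large $t$,
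\begin{equation}
f_i=t^{\beta_i-1+o(1)},\qquad 0\le-\dot f_i\le f_i/t\ .
\label{age}
\end{equation}
To first order in an applied perturbation, the work $\sigma\dot\gamma$ vanishes.
Equation~(\ref{age}) thus governs the \emph{linear response}, in which the
amplitude is sent to zero before any long time limit.

\subsection{The load-bearing threshold}

Let $S_b$ be the space of fields in $S$ which vanish on all zones with
$\beta_i>b$. Define
\begin{equation}
\beta_c=\min\{\,b:\ \av{e\,\tau}\ne0\ \hbox{ for some }\tau\in S_b\,\}\ .
\label{betac}
\end{equation}
In words, insert the zones from the slowest to the fastest, and stop when they
can carry a macroscopic stress. Then $\beta_c$ is the exponent of the last zone
inserted.

The estimates below use two trial fields, a stress $\tau$ and a strain $v$:
\begin{equation}
\begin{aligned}
&\tau\in S,\quad\av{e\tau}=1, &&\tau_i=0\ \hbox{ if }\beta_i>b_+\,;\\
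&v\in e+S^\perp, &&v_i=0\ \hbox{ if }\beta_i<b_-\,.
\end{aligned}
\label{trial}
\end{equation}
In a finite sample both exist with $b_+=b_-=\beta_c$. For $\tau$ this is the
definition. For $v$, let $F$ be the space of all fields supported on the zones
with $\beta_i<\beta_c$. By~(\ref{betac}),
$e\in(S\cap F)^\perp=S^\perp+F^\perp$, and $v$ is the term in $F^\perp$.

\subsection{Aging viscosity}

Equip $S$ with the elastic scalar product $(x,y)=\av{x\,K^{-1}y}$, and denote
its norm by $\|x\|$. This norm is equivalent to the root mean square $\|x\|_2$.
Set $h=Ke$ and $Ax=K(fx)$. In the isotropic limit,
\begin{equation}
\dot\sigma=\dot\epsilon\,h-A\sigma,\qquad\Sigma=(h,\sigma),\qquad
(x,Ay)=\av{fxy}\ .
\label{lin}
\end{equation}
The operator $A$ is symmetric and positive definite. Let $B=A^{-1}$, and let
$\lambda$ be the smallest eigenvalue of $A$. It is at least $\min_if_i$ times
the smallest non-zero eigenvalue of $K$. In linear response,
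equation~(\ref{age}) gives, uniformly and for large $t$,
\begin{equation}
\dot A\le0,\qquad 0\le\dot B=-B\dot AB\le B/t,\qquad t\lambda(t)\to\infty\ .
\label{slow}
\end{equation}

The viscosity of the sample at age $t$ is
$$
\eta(t)=(h,Bh)=\max_{x\in S,\ x\ne0}\ \frac{\av{ex}^2}{\av{fx^2}}\ .
$$
The choice $x=\tau$ gives a lower bound. The Cauchy-Schwarz inequality, applied
to $\av{ex}=\av{vx}$, gives $\eta\le\av{v^2/f}$. Thus
\begin{equation}
\|\tau\|_2^{-2}\;t^{1-b_+-o(1)}\ \le\ \eta(t)\ \le\ \|v\|_2^2\;t^{1-b_-+o(1)}\ ,
\label{eta}
\end{equation}
with uniform $o(1)$ terms. In a finite sample, $\eta=t^{1-\beta_c+o(1)}$.

\section{Stress relaxation after a strain increment}

A step $\epsilon$ at time $t_w$ creates the stress $\sigma(t_w)=\epsilon h$, and
the strain is then held fixed. The normalized relaxation modulus is
$G(t)=\Sigma(t)/\Sigma(t_w)$.

\subsection{Isotropic limit}

\subsubsection{Mean relaxation time}

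Consider the linear response, normalized by $\sigma(t_w)=h$. Let
$\Lambda=\inf_{t\ge t_w}t\lambda(t)$, and take $t_w$ so large that~(\ref{slow})
holds and $\Lambda>1$. From~(\ref{lin}),
\begin{equation}
\frac{\d}{\d t}(h,B\sigma)=-\Sigma+(h,\dot B\sigma)\ .
\label{area}
\end{equation}
The quantity $M=(\sigma,B\sigma)$ starts from $\eta(t_w)$ and satisfies
$\dot M=-2\|\sigma\|^2+(\sigma,\dot B\sigma)\le(1-2\Lambda)M/t$. Since
$\dot\eta\le\eta/t$,
$$
\sqrt{\eta M}\le\eta(t_w)\,(t/t_w)^{1-\Lambda}\ .
$$
By the Cauchy-Schwarz inequality, $|(h,B\sigma)|\le\sqrt{\eta M}$ and
$|(h,\dot B\sigma)|\le\sqrt{\eta M}/t$. Integration of~(\ref{area}) then gives
$$
\Big|\int_{t_w}^\infty\Sigma\,\d t-\eta(t_w)\Big|\le\frac{\eta(t_w)}{\Lambda-1}\ .
$$
As $\Lambda$ diverges with $t_w$, the mean relaxation time satisfies, uniformly,
\begin{equation}
\bar t(t_w)\equiv\int_{t_w}^\infty G\,\d t\ \simeq\ \frac{\eta(t_w)}{(h,h)}\ .
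\label{tbar}
\end{equation}
Together with~(\ref{eta}), this is the second law in~(\ref{main}).

\subsubsection{Long time relaxation}

Now let $N$ be finite, and let $\sigma(t_w)\ne0$ be any field in $S$, of any
amplitude. I first show that dilatancy does not affect the exponents. Define the
effective age of a zone by $a=\int_\chi^{\chi(0)}\d\chi'/(E_1\phi^\kappa)$. Then
$$
\dot a=1-(\alpha E_0/E_1)\,\sigma^2\phi^{1-\kappa}\le1\ .
$$
Every zone is therefore at least as fluid as it would be at rest. It follows
that $\|\sigma\|\le\exp[-t^{\beta_{\min}-o(1)}]$, and that $\phi^{1-\kappa}$
grows at most as a power of $t$. Hence $\dot a\to1$, and
$f_i=t^{\beta_i-1+o(1)}$ still holds.

Fix $b\in(0,1)$ different from all the $\beta_i$. Split $A=A_s+A_f$, where $A_s$
retains the fluidities of the zones with $\beta_i<b$, and $A_f$ those of the
others. The kernel of $A_f$ is the fixed space $S_b$. In finite dimension, there
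is then a $\delta\in(0,b)$ such that, for large $t$,
$$
\|A_s\|\le\rho_s\equiv t^{b-1-\delta},\qquad
A_f\ge\rho_f\equiv t^{b-1+\delta}\ \hbox{ on the complement of }S_b\ ,
$$
the complement being orthogonal for $(\cdot,\cdot)$. Write
$\sigma=\sigma^s+\sigma^f$ accordingly, with $\sigma^s\in S_b$. Then
$\|\dot\sigma^s\|\le\rho_s\|\sigma\|$ and
$\frac{\d}{\d t}\|\sigma^f\|\le-\rho_f\|\sigma^f\|+\rho_s\|\sigma\|$. The ratio
$\zeta=\|\sigma^f\|/\|\sigma^s\|$ obeys
$$
\dot\zeta\le-\rho_f\,\zeta+\rho_s\,(1+\zeta)^2\ .
$$
For any given $Z>0$, the cone $\zeta\le Z$ is thus invariant after some time
$T$. There are two possibilities.

If $\sigma$ lies in the cone at some time $t\ge T$, then from that time on
$\frac{\d}{\d t}\ln\|\sigma^s\|\ge-(1+Z)\rho_s$. In this case
$\ln(1/\|\sigma\|)$ is at most of order $t^{b-\delta}$.

If it never does, then $\frac{\d}{\d t}\ln\|\sigma\|\le-\rho_fZ^2/(1+Z^2)$. In
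this case $\ln(1/\|\sigma\|)$ is at least of order $t^{b+\delta}$.

This alternative holds for every $b$ outside the set $\{\beta_i\}$. The first
case occurs for $b>\beta_{\max}$, and the second for $b<\beta_{\min}$. So
$\ln\ln(1/\|\sigma\|)/\ln t$ converges, and its limit belongs to that set:
\begin{equation}
\|\sigma(t)\|=\exp\big[-t^{\beta_K+o(1)}\big],\qquad
\beta_K\in\{\beta_1,\dots,\beta_N\}\ .
\label{kww}
\end{equation}
If $\kappa$ is uniform, then $\beta_K=\beta_c=1-1/\kappa$.

To compare $\beta_K$ with $\beta_c$ in general, take $b>\beta_c$ with no
$\beta_i$ in $(\beta_c,b]$. Since $(h,\tau)=1$ and $\tau\in S_b$, the vector $h$
has a non-zero component on $S_b$. It therefore lies in the cone for some $Z$.
In linear response, $T$ does not depend on $t_w$, and a step applied at
$t_w\ge T$ starts inside the invariant cone. Consequently, \emph{in the linear
response of a sufficiently aged sample, $\beta_K\le\beta_c$.} With the value of
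$n$ found in section~\ref{steady}, this is inequality~(\ref{ineq}).

\subsubsection{The inequality is sharp}

Take three zones, $e=(0,0,3)$, and let $K$ be the orthogonal projection on the
plane $\sigma_3=\sigma_1+\sigma_2$. Zones 1 and 2 are in parallel, they are in
series with zone 3, and $\Sigma=\sigma_3$. Let zones 1 and 2 differ only by
$E_{0,1}=3E_{0,2}$, and choose any $\beta_1=\beta_2<\beta_3$. No load can avoid
zone 3, so that $\beta_c=\beta_3$.

With $s=(\sigma_2-\sigma_1)/2$, the linear response reads
$$
\tfrac32\,\dot\Sigma=-(f_2+f_3)\,\Sigma+f_2\,s,\qquad
2\,\dot s=f_2\,(\Sigma-4s)\ .
$$
A positive step gives $\Sigma>0$ and $s=0$. The off-diagonal coefficients are
positive, so both variables are positive afterwards. Then $\dot s\ge-2f_2s$,
whence $s\ge\exp[-t^{\beta_1+o(1)}]$. Since the fluidities are bounded,
integration of the first equation over $[t-1,t]$ bounds $\Sigma(t)$ from below
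by a constant times the minimum of $f_2s$ on that interval. The matching upper
bound on $\|\sigma\|$ was found above. For every $t_w$,
$$
G(t)=\exp\big[-t^{\beta_1+o(1)}\big],\qquad\beta_K=\beta_1<\beta_c=\beta_3\ .
$$
All pairs $\beta_K<\beta_c$ are thus realized, and by the macroscopic modulus
itself. The two slow zones trap an internal stress, which leaks into $\Sigma$ as
it relaxes. They control the tail of $G$, whereas steady flow takes place mostly
in the third zone.

\subsection{General case}

In linear response $\dot\Delta=\dot\gamma/\epsilon_0$, and $x=\sigma-\Delta$
obeys $\dot x=-K'(fx)$ with $K'=K+{\rm diag}(1/\epsilon_{0,i})$. This is the
previous problem with another kernel. The KWW law~(\ref{kww}) therefore holds
for $\sigma-\Delta$, the part of the stress which is not supported by the bias.

\section{Response to a constant strain rate}

\subsection{\label{steady}Steady plastic flow}

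Let $\dot\epsilon>0$. Both cases are treated together, with $\sigma_y=0$ in the
isotropic limit. Steady values carry a star, and $w=\sigma^*\dot\gamma^*$ is the
power dissipated in a zone. If $|\sigma^*|\le\sigma_y$, the zone is
\emph{jammed}: $\dot\gamma^*=0$, and I set $\Delta^*=\sigma^*$. Otherwise it is
\emph{flowing}, $\Delta^*=\sigma_y^2/\sigma^*$, and
\begin{equation}
(\phi^*)^\kappa=\frac{\alpha w}{E_1}\ ,\qquad
(\sigma^*)^2=\sigma_y^2+\frac{E_1}{\alpha E_0}
\Big(\frac{\alpha w}{E_1}\Big)^{\beta}\ .
\label{local}
\end{equation}
This defines a local law $\dot\gamma^*=\Gamma(\sigma^*)$, proportional to
$[(\sigma^*)^2-\sigma_y^2]_+^{1/\beta}/\sigma^*$. It is odd, continuous,
unbounded, and strictly increasing beyond $\sigma_y$.

A steady flow is a field $\sigma^*\in S$ such that
\begin{equation}
\dot\gamma^*=\Gamma(\sigma^*)\ \in\ \dot\epsilon\,e+S^\perp\ .
\label{compat}
\end{equation}
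It exists, because~(\ref{compat}) is the condition for a minimum on $S$ of the
convex coercive function $\av{\int_0^\sigma\Gamma}-\dot\epsilon\av{e\sigma}$.
Two solutions satisfy
$\av{(\sigma-\sigma')(\Gamma(\sigma)-\Gamma(\sigma'))}=0$, and each term of this
average is non-negative. They therefore have the same strain rates, and the same
stresses in the flowing zones. In particular, the total power
$P=\av{w}=\Sigma\dot\epsilon$ is unique.

I now estimate $\Sigma$, denoting uniform constants by $C$.
Equation~(\ref{local}) gives, in every zone,
$$
|\sigma^*|\le\sigma_y+Cw^{\beta/2},\qquad|\dot\gamma^*|\le Cw^{1-\beta/2}\ ,
$$
while~(\ref{trial}) and~(\ref{compat}) give
$$
\Sigma=\av{v\,\sigma^*},\qquad\dot\epsilon=\av{\tau\,\dot\gamma^*}\ .
$$
Since $|\sigma^*|\le C(1+w^{1/2})$, one has
$P\le C\dot\epsilon\,\|v\|_2\,(1+P^{1/2})$. So $P\to0$ with $\dot\epsilon$, and I
take $\dot\epsilon$ small enough that $P\le1$. In a finite sample $w_i\le NP$,
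which also shows that $\phi^*<1$ at low rates.

Set $\theta=1-\beta_{\min}/2$ and $p=1/(1-\theta)$. For $0<a_0\le a\le\theta$,
$$
w^a\le P^{a_0}\,\big[1+(w/P)^\theta\big]\ .
$$
Apply this with $a=\beta_i/2$ on the support of $v$, and with $a=1-\beta_i/2$ on
the support of $\tau$. H\"older's inequality and $\av{w/P}=1$ yield
\begin{equation}
\Sigma\le C\|v\|_p\,\big(\bar\sigma_y+P^{\,b_-/2}\big),\qquad
\dot\epsilon\le C\|\tau\|_p\,P^{\,1-b_+/2}\ ,
\label{holder}
\end{equation}
where $\bar\sigma_y=\max_i\sigma_{y,i}$. Substituting $P=\Sigma\dot\epsilon$,
\begin{equation}
\frac{1}{C'}\ \dot\epsilon^{\,b_+/(2-b_+)}\ \le\ \Sigma\ \le\
C'\,\big(\bar\sigma_y+\dot\epsilon^{\,b_-/(2-b_-)}\big)\ .
\label{flow}
\end{equation}
The constant $C'$ and the admissible range of $\dot\epsilon$ depend only on
uniform constants and on $\|\tau\|_p$ and $\|v\|_p$.

In a finite sample $b_\pm=\beta_c$. In the isotropic limit, \emph{$\Sigma$ lies
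between two constant multiples of $\dot\epsilon^{\,n}$, with
$n=\beta_c/(2-\beta_c)$.} In the general case the same is true at those low
rates for which $\dot\epsilon^{\,n}\ge\bar\sigma_y$. As in mean-field theory,
the power law is seen when it dominates the yield stress.

\subsection{\label{trans}Transients}

It remains to show that the sample reaches this flow, rather than a state with
permanent oscillations or history dependent shear bands. The result is the
following.

\emph{Let $N$ be finite, and suppose that all $\kappa_i>1$ in the isotropic
limit, or that all $\kappa_i\ge5/4$ in the general case. For every
$\dot\epsilon>0$ and every initial state, the strain rates $\dot\gamma_i$, the
stress $\Sigma$, and the state of each flowing zone converge to their steady
values.}

By~(\ref{elastic}) and~(\ref{compat}),
$$
\frac{\d}{\d t}\,\frac12\|\sigma-\sigma^*\|^2
=-\av{(\sigma-\sigma^*)(\dot\gamma-\dot\gamma^*)}\ .
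$$
The right hand side has no definite sign, because the internal variables lag
behind the stress. I construct for each zone a function $W(\chi,\Delta)\ge0$
such that, for every value of $\sigma$,
\begin{equation}
R\equiv(\sigma-\sigma^*)(\dot\gamma-\dot\gamma^*)-\dot W\ \ge\ 0\ .
\label{R}
\end{equation}
Then $V=\frac12\|\sigma-\sigma^*\|^2+\av{W}$ satisfies $\dot V=-\av{R}\le0$,
whatever the kernel $K$.

\subsubsection{Isotropic limit}

For a jammed zone $\sigma^*=0$, and $W=0$ gives $R=f\sigma^2$. For a flowing
zone, take
$$
W=\frac1{2\alpha}\int_{\chi^*}^{\chi}
\Big(1-\frac{\phi^*}{\phi(\chi')}\Big)\,\d\chi'\ .
$$
Substitution of~(\ref{chi}), with
$\alpha E_0(\sigma^*)^2=E_1(\phi^*)^{\kappa-1}$, gives the identity
$$
R=\frac{f+f^*}{2}\,(\sigma-\sigma^*)^2
+\frac{E_1}{2\alpha}\,(\phi-\phi^*)\big(\phi^{\kappa-1}-(\phi^*)^{\kappa-1}\big)\ .
$$
For $\kappa>1$, this is positive except at the steady state. Identities of this
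type are classical for saddle-point dynamics~\cite{AHU}.

\subsubsection{General case}

In a given zone, measure stresses in units of $\sigma_y$. This rescales $E_0$,
$\epsilon_0$ and $\alpha$, and multiplies~(\ref{R}) by a positive constant. By
symmetry I take $\sigma^*\ge0$. For $\Delta>0$ and any $\sigma$,
$$
(\sigma-\Delta)(1-\sigma\Delta)\le(1-\Delta^2)^2/(4\Delta)\ .
$$
So $\Delta$ cannot reach $1$, nor by symmetry $-1$, in a finite time during
which $f$ is bounded.

Define
$$
W_\Delta=\epsilon_0\int_{\Delta^*}^{\Delta}
\frac{\Delta'-\Delta^*}{1-\Delta'^2}\,\d\Delta',\qquad
H=\frac{1-\Delta^*\Delta}{1-\Delta^2}\ \ge\ \frac1{1+|\Delta|}\ >\ \frac12\ .
$$
Equation~(\ref{del}) gives
\begin{equation}
(\sigma-\sigma^*)\,\dot\gamma-\dot W_\Delta
=\dot\gamma\,\big[H(\sigma-\Delta)-(\sigma^*-\Delta^*)\big]\ .
\label{WD}
\end{equation}
For a jammed zone, $W=W_\Delta$ gives $R=fH(\sigma-\Delta)^2$. For a flowing
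zone, let $u=\phi/\phi^*$ and $c=1-(\Delta^*)^2$, and take
\begin{equation}
W=W_\Delta+\frac c\alpha\int_{\chi^*}^\chi\frac{j(u)}{u}\,\d\chi',\qquad
j(u)=\begin{cases}\sqrt u-1,&u\le1,\\ (u-1)/2,&u\ge1.\end{cases}
\label{W}
\end{equation}
Appendix~\ref{appR} shows that, for $\kappa\ge5/4$, $R$ is positive except at
the steady state.

\subsubsection{Convergence}

Since $V$ does not increase, the stresses are bounded. Then $\phi$ is bounded,
because $\kappa>1$ makes $\dot\chi$ negative at large $\phi$. Also $\chi$ stays
positive, because $|\dot\chi|$ is at most a constant times $\phi(\chi)$. The
solution thus exists at all times, all variables have bounded time derivatives,
and $\int^\infty R_i\,\d t<\infty$ in each zone.

In a flowing zone, $W$ diverges as $\chi\to0$, as $\chi\to\infty$, and as
$|\Delta|\to\sigma_y$ in the general case. The state therefore stays in a
compact set, on which the continuous function $R$ vanishes only at the steady
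point. Since $R$ is integrable and uniformly continuous in time, it tends to
zero, and the state converges. In a jammed zone $\dot\gamma^2\le2fR$, and the
same argument gives $\dot\gamma\to0$. Finally,
$\dot\epsilon\,\Sigma(t)=\av{\sigma(t)\,\dot\gamma^*}$ involves only flowing
zones, so that $\Sigma$ converges too.

\subsection{Oscillatory instability}

In the general case, the condition $\kappa\ge5/4$ cannot be replaced by
$\kappa>1$. Take a single zone with $K=\mu$ and $e=\sigma_y=1$. Measure time in
units of $\epsilon_0/w$, and set
$$
a=\frac{\kappa\,\alpha\,\epsilon_0}{(\chi^*)^2}\ ,\qquad
m=\frac{\mu\,\epsilon_0}{(\sigma^*)^2-1}\ .
$$
For perturbations proportional to $\exp(\omega t)$, equations~(\ref{del})
and~(\ref{chi}) give
$$
\delta\Delta=-\frac{(\Delta^*)^2}{\omega+1}\,\delta\sigma,\qquad
\frac{\delta f}{f^*}=\frac{a}{\kappa(\omega+a)}
\Big(\frac{\delta\sigma}{\sigma^*}+\frac{\delta\dot\gamma}{\dot\gamma^*}\Big)\ .
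$$
With~(\ref{elastic}) and~(\ref{gam}), the growth rates solve
$$
\omega\,\frac{\omega+\beta a}{\omega+a}
+m\Big[1+\frac{1-c}{\omega+1}+\frac{c\,a}{\kappa(\omega+a)}\Big]=0\ .
$$
Any $\sigma^*>1$ and $\chi^*$ can be made steady by a choice of $E_1$ and
$\dot\epsilon$. Then $a$ and $m$ can be set freely through $\epsilon_0$ and
$\mu$. Choose $\kappa=50/49$, $a=10$ and $m=3/20$. As $\sigma^*\to1$, $c\to0$
and the equation becomes
$$
\omega^3+1.35\,\omega^2+2\,\omega+3=0\ .
$$
Since $1.35\times2<3$, the Routh-Hurwitz criterion gives two roots with positive
real part. By continuity, the flow is unstable for $\sigma^*$ close enough to
$1$. This corrects the statement, in the appendix of Ref.~\cite{L02}, that
steady flow is stable for all $\kappa>1$.

\section{Response to a constant stress}

Consider the linear response in the isotropic limit, normalized by $\Sigma=1$
for $t\ge t_w$. The compliance is $J(t)=\epsilon(t)$. Let $Q=(\sigma,A\sigma)$
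be the dissipation. The Cauchy-Schwarz inequality gives $\eta Q\ge1$. I show
that this bound is attained at long times.

Since $(h,\dot\sigma)=0$, equations~(\ref{lin}) and~(\ref{slow}) give
$$
\dot Q\le2(\dot\sigma,A\sigma)=-2\|\dot\sigma\|^2
\le-2\lambda\,(\dot\sigma,B\dot\sigma)\ .
$$
Furthermore
$(\dot\sigma,B\dot\sigma)=\eta\dot\epsilon^2-2\dot\epsilon+Q\ge Q-1/\eta$. The
excess $Y=\eta Q-1\ge0$ therefore obeys, for large $t$,
$$
\dot Y\le-2\lambda Y+(1+Y)/t\ .
$$
Because $Q$ does not increase, $Y$ is uniformly bounded at any fixed time. As
$t\lambda\to\infty$, it follows that $Y\to0$ uniformly.

The scalar product of~(\ref{lin}) with $\sigma$ is the energy balance
$\dot\epsilon=Q+\frac12\frac{\d}{\d t}\|\sigma\|^2$. The elastic term is
negligible. Indeed $\|\sigma\|^2\le Q/\lambda=o(t/\eta)$, whereas
$\int_{t_w}^t\d t'/\eta(t')\ge(t-t_w)/\eta(t)$, which diverges. Hence, uniformly
at fixed $t_w$,
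\begin{equation}
J(t)\simeq\int_{t_w}^t\frac{\d t'}{\eta(t')}\ .
\label{creep}
\end{equation}
With~(\ref{eta}), this gives $J=t^{\beta_c+o(1)}$ and completes the proof
of~(\ref{main}) for finite samples.

\section{Infinite samples}

In a finite sample, $\beta_c$ may be set by a single zone. One must check that
the relation persists when the size is sent to infinity first.

Take a lattice of beams~\cite{RG} on $\mathbb Z^d$, $d\ge2$. Each node undergoes
an infinitesimal rigid motion. The strain of a bond is the difference between
the motions of its two ends. It has $d(d+1)/2$ components: the relative
displacement at the midpoint, and the relative rotation. Each component is a
zone, with its own elastic modulus $\mu_i$. The parameters of different bonds
are independent and identically distributed, within fixed bounds, and the zones
of one bond share the same $\kappa$.

The sample consists of the bonds with an end in a centered cube of side $L$.
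Each node $x$ outside the cube is translated by $\epsilon\,\mathsf Ex$, where
$\mathsf E\ne0$ is a symmetric traceless matrix. This is a system of the
form~(\ref{elastic}), with $\|\sigma\|^2=\av{\sigma^2/\mu}$.

Let $p_c$ be the bond percolation threshold of $\mathbb Z^d$. Assume that the
distribution of $\beta$ has a unique quantile of order $p_c$, and now call it
$\beta_c$:
\begin{equation}
{\rm Prob}(\beta\le b_-)<p_c<{\rm Prob}(\beta\le b_+)
\quad\hbox{whenever}\quad b_-<\beta_c<b_+\ .
\label{quantile}
\end{equation}
For any such $b_\pm$, appendix~\ref{appP} constructs the trial
fields~(\ref{trial}), up to a boundary term which vanishes as $L\to\infty$.
Almost surely, their norms $\|\tau\|_p$ and $\|v\|_p$ remain bounded.
Estimates~(\ref{eta}), (\ref{tbar}), (\ref{flow}) and~(\ref{creep}) depend on
$L$ only through these norms. One can therefore let $L\to\infty$, then take long
times or low rates, and finally let $b_\pm\to\beta_c$ along a sequence.

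It follows that, \emph{in the isotropic limit, the laws~(\ref{main}) hold almost
surely for both the upper and the lower limits of $J$, $\bar t$ and $\Sigma$ as
$L\to\infty$, with $\beta_c$ given by~(\ref{quantile}).} The
bounds~(\ref{flow}) also pass to the limit in the general case. On the square
lattice $p_c=1/2$~\cite{grimmett}, so that $n=(\kappa_m-1)/(\kappa_m+1)$, where
$\kappa_m$ is the median of the barrier ratio.

\section{Conclusion}

The link between aging and power law flow in free-volume theory requires neither
spatial averaging nor a unique ratio of barriers. Creep, the mean relaxation
time and steady flow all probe the slowest structure able to carry a load, and
they share the exponent $\beta_c$. The tail of stress relaxation can also probe
slower structures, which carry only internal stress. An experimental test should
therefore compare $n$ with the creep exponent, or with the aging exponent
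$1-\beta_c$. Within the theory, a KWW exponent smaller than $2n/(1+n)$ signals a
distribution of $\kappa$.

These results have limits. The parameters of each zone are fixed in time, and
advection, free-volume diffusion and mechanical noise are not included. The KWW
law~(\ref{kww}) and the convergence of transients are proved for every finite
$N$, without rates uniform in $N$. Outside the three-zone example, the KWW law
is proved for the root mean square stress, which bounds $|G|$ from above up to a
constant. Finally, the smallest $\kappa$ which guarantees convergence in the
general case lies between $50/49$ and $5/4$, and I have not determined it.

\appendix

\section{\label{appR}Positivity of $R$ in the general case}

Consider a flowing zone, in the units of section~\ref{trans}. Write
$D=\Delta^*=1/\sigma^*\in(0,1)$, so that $c=1-D^2$ and $\sigma^*-D=c/D$. Set
$$
X=\frac{\sigma-\Delta}{\sigma^*-D}\ ,\qquad q=1-D\Delta,\qquad y=\frac qc\ ,
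\qquad z=\frac{D-\Delta}{q}\ .
$$
Then $|z|<1$, $y=1/(1-Dz)$ and $Hy=1/(1-z^2)$. Use~(\ref{WD}), (\ref{W}) and
$\dot\chi/\alpha=\sigma\dot\gamma-wu^\kappa$ to obtain
\begin{equation}
\frac{R}{f^*(\sigma^*-D)^2}
=(uH-cj)\,X^2-(u+1+j-jq)\,X+y+j\,u^{\kappa-1}\ .
\label{quad}
\end{equation}
The leading coefficient is positive, since $H>1/2$ and $j<u/2$. At $u=1$ the
right hand side is $HX^2-2X+y$. As $Hy=1/(1-z^2)$, it is non-negative, and it
vanishes only for $z=0$ and $X=1$, which is the steady state.

Now let $u=r^2\ne1$, and define $s$ and $k$ by
$$
r\,(s+1)=u+1+j,\qquad k=(s^2-1)/2\ .
$$
Since $j$ has the sign of $u-1$ and $\kappa\ge5/4$, one has
$j\,u^{\kappa-1}\ge j\sqrt r$. The quadratic~(\ref{quad}) is therefore positive
if
$$
\hbox{(i)}\quad j\sqrt r\ge k,\qquad\hbox{and}\qquad
\hbox{(ii)}\quad{\cal F}\equiv4(uH-cj)(y+k)-(u+1+j-jq)^2>0\ .
$$
To estimate ${\cal F}$, use the identity
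$$
4H(y+k)=\frac{4(1+k-kDz)}{1-z^2}
=(s+1)^2+\frac{[(s+1)z-(s-1)D]^2+c\,(s-1)^2}{1-z^2}\ .
$$
In ${\cal F}$, the term $u(s+1)^2$ cancels $(u+1+j)^2$. Dropping the squared
bracket leaves
\begin{equation}
{\cal F}\ \ge\ \frac{c\,u\,(s-1)^2}{1-z^2}+2j(u-1+j)\,q-j^2q^2-4c\,jk\ .
\label{F}
\end{equation}

\subsection{Case $u<1$}

Here $j=r-1$, $s=r$ and $k=j(r+1)/2$. Condition (i) is the inequality
$\sqrt r\le(r+1)/2$. Equation~(\ref{F}) becomes
$$
\frac{\cal F}{c\,j^2}\ \ge\ \frac{r^2}{1-z^2}+2(r+2)\,y-c\,y^2-2(r+1)\ .
$$
Let $\xi=Dz$. Then $y=1/(1-\xi)$ and $cy^2\le(1-\xi^2)y^2=2y-1$. Hence
$$
\frac{\cal F}{c\,j^2}\ \ge\ \frac{r^2}{1-\xi^2}+2r(y-1)+2y-1
=\frac{r^2+2\xi\,r(1+\xi)+(1+\xi)^2}{1-\xi^2}\ ,
$$
which is positive because $|\xi|<1$.

\subsection{Case $u>1$}

Here
$$
j=\frac{r^2-1}2\ ,\qquad s+1=\frac{3r^2+1}{2r}\ ,\qquad
s-1=\frac{(3r-1)(r-1)}{2r}\ .
$$
With $\rho=\sqrt r>1$, condition (i) follows from
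$$
4r^{5/2}(r+1)-(3r-1)(3r^2+1)=(\rho-1)^2\,(4\rho^5-\rho^4-2\rho^3+2\rho+1)>0\ .
$$
The two middle terms of~(\ref{F}) add up to $j^2q(6-q)$. Since $1-D<q<2$, one
has $q(6-q)\ge(1-D)(5+D)\ge3c$. Therefore
$$
\frac{\cal F}{c}\ \ge\ u(s-1)^2+3j^2-4jk
=\frac{(r-1)^4}{4}\Big(3+\frac1{r^2}\Big)>0\ .
$$

\section{\label{appP}Trial fields on the random lattice}

Two known facts about independent bond percolation on $\mathbb Z^d$ are used.
Below $p_c$, the radius of the cluster of a given node has an exponential
tail~\cite{grimmett}. Above $p_c$, let $\hat x$ be the node of the infinite
cluster closest to $x$. For neighbors $x$ and $y$, both $|\hat x-x|$ and the
length of a shortest open path from $\hat x$ to $\hat y$ have exponential tails.
These bounds are stated in section~2 of Ref.~\cite{GM}, which builds on
Ref.~\cite{AP}. Ties are broken by a translation invariant rule.

\subsection{Stress field}

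The stress of a bond is a force and a torque, that is, a linear form on rigid
motions. Equilibrium of a node is Kirchhoff's law for these forms. On the bond
from $x$ to $x+\mathbf e_k$, the affine strain $e$ is the translation
$\mathsf E\mathbf e_k$. Read $e$ as a stress: it is a force
$\mathsf E\mathbf e_k$ applied at the midpoint. The forces at a node cancel, and
so do the torques, because $\mathsf E$ is symmetric. Thus $e\in S$, which also
bounds $\av{eKe}$ above and below independently of $L$.

Call a bond open if $\beta\le b_+$. I use the standard device of rerouting a
flow through the infinite cluster. For each bond $g=(x,y)$ of $\mathbb Z^d$,
carry its linear form along a shortest open path from $\hat x$ to $\hat y$. Let
$\tau^0$ be the sum of all these contributions. It is stationary, and it is
supported on open bonds.

Let $\ell_g$ be $|\hat x-x|$ plus the length of the path. A bond at distance $r$
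from $g$ is used only if $\ell_g\ge r-1$. The force and torque it then receives
are at most $C(1+r)$. By Minkowski's inequality, the $p$-th moment of $\tau^0$
on a given bond satisfies
$$
\big(\mathbb E\,|\tau^0|^p\big)^{1/p}\le
C\sum_g(1+r_g)\,{\rm Prob}(\ell_g\ge r_g-1)^{1/p}<\infty\ ,
$$
where $r_g$ is the distance from $g$ to that bond.

The imbalance of $\tau^0$ at a node $x'$ is the sum of the imbalances of $e$ at
the nodes $x$ with $\hat x=x'$. These nodes are almost surely finite in number,
and each imbalance is zero. So the restriction of $\tau^0$ to the sample belongs
to $S$.

The contribution of $g=(x,y)$, with $y=x+\mathbf e_k$, does the work
$\mathsf E\mathbf e_k\cdot\mathsf E(\hat y-\hat x)$ against the affine strain.
By stationarity, $\mathbb E(\hat y-\hat x)=\mathbf e_k$. Translation invariance
then shows that the mean work of $\tau^0$ per node is
$\sum_k|\mathsf E\mathbf e_k|^2>0$. By the ergodic theorem, $\av{e\tau^0}$ has a
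positive limit and $\|\tau^0\|_p$ a finite one, almost surely. The required
field is $\tau=\tau^0/\av{e\tau^0}$.

\subsection{Strain field}

The bonds with $\beta<b_-$ form finite clusters. Let $\bar x$ be the center of
mass of the cluster of $x$. Translate each node inside the cube by
$\mathsf E\bar x$, and each node outside by $\mathsf Ex$. The resulting strain
$v$ belongs to $e+S^\perp$. It vanishes on the bonds with $\beta<b_-$ which have
both ends inside the cube. On a bond $(x,y)$,
$$
|v|\le C\,(1+|\bar x-x|+|\bar y-y|)\ ,
$$
and the right hand side is a stationary field with finite moments. By the
ergodic theorem, $\|v\|_p$ stays bounded almost surely.

Let $v^\partial$ be the part of $v$ on the bonds which cross the boundary. The
ergodic theorem, applied to two nested cubes whose sides differ by a constant,
gives $\|v^\partial\|_2\to0$. This part adds at most
$\|v^\partial\|_2^2/\min_if_i$ to the upper bound in~(\ref{eta}). It adds at
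most $C\|v^\partial\|_2$ to the first bound in~(\ref{holder}), since
$\|\sigma^*\|_2\le C$ when $P\le1$. Both terms vanish as $L\to\infty$ at fixed
$t$ and $\dot\epsilon$.

\end{document}
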